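\documentclass[fleqn,a4paper,12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}

\def\R{\mathbb R}
\def\E{\mathbb E}
\def\P{\mathbb P}
\def\T{\mathbb T}
\def\cL{\mathcal L}
\def\cE{\mathcal E}
\def\cN{\mathcal N}
\def\cO{\mathcal O}
\def\eps{\varepsilon}

\title{Sharp integration by parts estimate\\ for the stochastic Burgers equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $\nu$ be the invariant measure of the Burgers equation on $(0,1)$ driven by space-time white noise. Da Prato and Debussche showed that $\nu$ is Fomin differentiable in directions of regularity $H^{1+\delta}$, $\delta>0$, and conjectured that $\delta=0$ is allowed. We prove that the space of differentiability is exactly $H^1_0(0,1)$, and we find the exact order of the constant: for every nonzero $h$ in this space, the $L^q(\nu)$ norm of the logarithmic derivative along $h$ grows like $q^{2/3}$. For a Gaussian measure the growth is $q^{1/2}$. A quantitative Cameron--Martin theorem for $\nu$ follows.
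\end{abstract}

\noindent{\bf 2020 Mathematics Subject Classification}: 60H15, 60H07, 35R15, 28C20

\section{Introduction}

This paper is concerned with the equation
\begin{equation}\label{burgers}
\left\{\begin{array}{l}
dX(t,\xi)=\big(\partial_\xi^2X(t,\xi)+\partial_\xi(X^2(t,\xi))\big)dt+dW(t,\xi),\quad t>0,\ \xi\in(0,1),\\[2pt]
X(t,0)=X(t,1)=0,
\end{array}\right.
\end{equation}
where $W$ is a cylindrical Wiener process on $H=L^2(0,1)$. The equation is globally well posed in $H$ and has a unique invariant probability measure $\nu$, see \cite{DDT} and \cite[Chapter 14]{DZ}. Let $A$ be the Dirichlet Laplacian and let $H_\alpha$ be the space with norm $|x|_\alpha=|(-A)^{\alpha/2}x|_{L^2}$, so that $H_1=H^1_0(0,1)$.

The main theorem of Da Prato and Debussche \cite{DD} states that, for $p>1$ and $\delta>0$,
\begin{equation}\label{old}
\Big|\int_H\langle D\varphi,h\rangle\,d\nu\Big|\le C_{p,\delta}\,\|\varphi\|_{L^p(\nu)}\,|h|_{1+\delta},\qquad \varphi\in C^1_b(H),\ h\in H_{1+\delta}.
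\end{equation}
They conjecture that one can take $\delta=0$, as for the linear equation. Inequality \eqref{old} was used in \cite{DLT} to construct surface measures for $\nu$, and it has an analogue for reaction--diffusion equations \cite{DD2}. Integration by parts formulae for other classes of equations are given in \cite{Wang,Zhang,MPM}. For the white noise driven Burgers equation, De Vecchi, Jan\'ak and Priola \cite{DJP} recently proved square exponential integrability of the $L^2$ norm. In the periodic case, Mattingly, Romito and Su \cite{MRS} proved that the law at a fixed time is absolutely continuous with respect to a Gaussian measure, which by itself does not give differentiability. We are not aware of any earlier improvement of \eqref{old}.

We remove the loss $\delta$ and determine how the constant depends on $p$.

\begin{Theorem}\label{t1}
For every $h\in H^1_0(0,1)$ there is a unique $\beta_h\in L^1(\nu)$ such that
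\begin{equation}\label{ibp}
\int_H\langle D\varphi,h\rangle\,d\nu=\int_H\varphi\,\beta_h\,d\nu,\qquad\varphi\in C^1_b(H).
\end{equation}
There are absolute constants $c,C>0$ such that
\begin{equation}\label{exp}
\int_H\exp\big(c\,|\beta_h|^{3/2}\big)\,d\nu\le2\qquad\text{if }|h|_1\le1,
\end{equation}
and, for all $p\in(1,\infty)$, $h\in H^1_0(0,1)$ and $\varphi\in C^1_b(H)$,
\begin{equation}\label{main}
\Big|\int_H\langle D\varphi,h\rangle\,d\nu\Big|\le C\Big(\frac p{p-1}\Big)^{2/3}\|\varphi\|_{L^p(\nu)}\,|h|_1 .
\end{equation}
\end{Theorem}

Neither the space nor the exponent can be improved.

\begin{Theorem}\label{t2}
{\rm(i)} If $h\in H\setminus H^1_0(0,1)$, then $\nu(\cdot-h)$ and $\nu$ are mutually singular, and the left hand side of \eqref{main} is not bounded by any multiple of $\sup|\varphi|$.

{\rm(ii)} There are absolute constants $c,C>0$ such that for all $h\in H^1_0(0,1)$ and $q\ge2$
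\begin{equation}\label{two}
c\,\big(|h|_1+q^{2/3}|h|_{L^3}\big)\le\|\beta_h\|_{L^q(\nu)}\le C\,q^{2/3}|h|_1 .
\end{equation}
\end{Theorem}

In particular, for every $h\ne0$ the function $\beta_h$ fails to be sub-Gaussian, and there is no estimate with $p=1$.

\medskip

Here is an outline of the proof. As in \cite{Wang}, we look for an adapted shift $v$ of the noise whose effect at time $T$ is a displacement of the solution by $h$. Then $\beta_h$ is a conditional expectation of $\int_0^T\langle v,dW\rangle$. Given a large number $U$, we show that the stationary solution has size at most of order $U$ in $L^3$, outside an event of probability $Ce^{-cU^3}$. We take $T$ of order $1/U$ and construct $v$ so that $\int_0^T|v|_{L^2}^2dt\le CU$ outside this event. The stochastic integral then exceeds $U^2$ with probability at most $Ce^{-cU^3}$, which is \eqref{exp}.

The difficulty is the term $\partial_\xi(Xh)$ in the linearized equation: it is rough, and it is large at shocks. Roughness is treated by a feedback version of the time shift of Mattingly and Suidan \cite{MS,MRS}, and this step removes $\delta$. To reach the exponent $2/3$ we cancel the term by a local Galilean transformation, which acts on the noise as a rotation. Rotations of the noise are classical in integration by parts on path spaces \cite{Bismut,Driver}. The transformation changes the viscosity, and we compensate for this by a corrector whose cost involves only the negative part of the gradient. That part obeys an integral form of Oleinik's one-sided estimate, in which shocks do not appear.

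The tail bound is obtained by comparing $X$ with a smoother solution that is nudged towards it. This combines a device from data assimilation \cite{AOT} with the damped stochastic convolution used in \cite{DD07}. Cubic tails for the velocity were predicted, for smooth forcing, by the instanton calculation in \cite{BFKL}.

Section \ref{s2} contains consequences of Theorem \ref{t1}. The two theorems are proved in Sections \ref{s3} and \ref{s4}.

\medskip

We now fix the notation. The norm and scalar product of $L^2(0,1)$ are $|\cdot|$ and $\langle\cdot,\cdot\rangle$. A prime stands for $\partial_\xi$, a dot for $\partial_t$, and $\int$ without limits for $\int_0^1d\xi$. We put $s_\pm=\max(\pm s,0)$ and $e_n(\xi)=\sqrt2\sin(n\pi\xi)$. The space of continuous functions on $[0,1]$ vanishing at both ends is $C_0$. The letters $c,C$ denote positive absolute constants which may change from line to line.

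We identify $H_\alpha$ with the odd elements of $H^\alpha(\T)$, $\T=\R/2\mathbb Z$, and take all derivatives in the sense of distributions on $\T$. Thus $|g'|_{-1}\le|g|$ for even $g$, and $|g''|_{-2}=|g|$ for odd $g$. We use Agmon's inequality $|x|^2_{L^\infty}\le|x|\,|x|_1$ and the heat kernel bound
\begin{equation}\label{heat}
|e^{tA}g'|_{L^r}\le Ct^{-1/2}|g|_{L^r},\qquad r\in\{2,\infty\},\quad g\text{ even}.
\end{equation}

\section{Translations of $\nu$ and an endpoint estimate}\label{s2}

Formula \eqref{ibp} says that $\nu$ is Fomin differentiable along $h$, with logarithmic derivative $-\beta_h$, see \cite{Bo10}. Apply it to $\varphi(\cdot+sh)$ and integrate in $s$. Since $C^1_b(H)$ determines finite signed measures, we get for each Borel set $E$
\[
\nu(E-th)-\nu(E)=\int_0^t\int_{E-sh}\beta_h\,d\nu\,ds .
\]
Hence $G(t)=\nu(E-th)$ is Lipschitz continuous and, for almost every $t$,
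\begin{equation}\label{ode}
|\dot G(t)|\le\|\beta_h\|_{L^q(\nu)}\,G(t)^{1-1/q}\qquad\text{for all }q\ge2.
\end{equation}
Together with Theorem \ref{t2}(i), the next result is a Cameron--Martin theorem for $\nu$.

\begin{Proposition}\label{pCM}
Let $h\in H^1_0(0,1)$. Then $\nu(\cdot-h)$ is equivalent to $\nu$, its density belongs to $L^r(\nu)$ for all $r<\infty$, and for every Borel set $E$ with $\nu(E)>0$
\begin{equation}\label{shift}
\Big|\big(2-\log\nu(E-h)\big)^{1/3}-\big(2-\log\nu(E)\big)^{1/3}\Big|\le C|h|_1 .
\end{equation}
\end{Proposition}

\begin{proof}
By \eqref{exp}, $\|\beta_h\|_{L^q(\nu)}\le Cq^{2/3}|h|_1$. Where $G>0$, the choice $q=2-\log G$ in \eqref{ode} gives $|\dot G|\le C|h|_1G\,(2-\log G)^{2/3}$. So $(2-\log G)^{1/3}$ has Lipschitz constant $C|h|_1$ on every interval where $G>0$. Thus $G$ is either identically zero or everywhere positive. This proves the equivalence and \eqref{shift}.

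By \eqref{shift}, $\nu(E-h)\le C_{h,r}\,\nu(E)^{1-1/r}$ for every $r>1$. If $E$ is the set where the density exceeds $s$, the left hand side is at least $s\,\nu(E)$, and so $\nu(E)\le(C_{h,r}/s)^r$. As $r$ is arbitrary, the density has moments of all orders.
\end{proof}

The estimate which fails at $p=1$ has the following substitute.

\begin{Corollary}
If $h\in H^1_0(0,1)$, $\varphi\in C^1_b(H)$ and $\|\varphi\|_{L^1(\nu)}=1$, then
\[
\Big|\int_H\langle D\varphi,h\rangle\,d\nu\Big|\le C|h|_1\int_H|\varphi|\log^{2/3}(e+|\varphi|)\,d\nu .
\]
\end{Corollary}

\begin{proof}
Let $c$ be as in \eqref{exp}. For $a,b\ge0$ we have $ab\le Ca\log^{2/3}(e+a)+C\exp(cb^{3/2})$, as one sees by comparing $a$ with $\exp(cb^{3/2}/2)$. Use this in \eqref{ibp} with $a=|\varphi|$ and $b=|\beta_h|/|h|_1$.
\end{proof}

\section{Proof of Theorem \ref{t1}}\label{s3}

We use the following standard facts, which come from the pathwise construction of solutions in \cite{DDT,DZ} and the smoothing of the heat semigroup. We have $\nu(C_0)=1$. Let $\mathcal C$ be the space of $\omega\in C([0,1];C_0)$ with $\omega(0)=0$. For $x\in C_0$ and $\omega\in\mathcal C$, the equation
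\begin{equation}\label{mild}
X(t)=e^{tA}x+\int_0^te^{(t-s)A}(X^2(s))'\,ds+\omega(t)
\end{equation}
has a unique solution $\Phi(x,\omega)\in C([0,1];C_0)$. The solution of \eqref{burgers} corresponds to $\omega=W_A$, where $W_A(t)=\int_0^te^{(t-s)A}dW(s)$. The process $W_A$ is continuous in $C_0$ and in $H_{1/4}$.

From now on $X$ is the stationary solution: $X(0)$ has law $\nu$ and is independent of $W$. ``Adapted'' means progressively measurable for the filtration generated by $X(0)$ and $W$. Set
\[
M_t=\sup_{s\le t}|X(s)|_{L^\infty},\qquad M_W=\sup_{s\le1}|W_A(s)|_{1/4}.
\]
By Fernique's theorem $M_W$ has Gaussian tails. From \eqref{mild} we get, for $0<t\le1$,
\begin{equation}\label{quarter}
|X(t)|_{1/4}\le Ct^{-1/8}|X(0)|+Ct^{3/8}M_t\sup_{s\le t}|X(s)|+M_W .
\end{equation}

We begin with a deterministic estimate. For $y\in H_1$ define
\[
\cE(y)=\int\big[(1+\xi)\,y_+^3+(2-\xi)\,y_-^3+(y')_-^2\big].
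\]
Integrating $(y_+^{5/2})'$ over $(\xi,1)$ and $(y_-^{5/2})'$ over $(0,\xi)$, we find
\begin{equation}\label{sup}
|y|_{L^\infty}^{5/2}\le\frac52\int|y(\xi)|^{3/2}(y')_-\le\frac54\,\cE(y).
\end{equation}

\begin{Lemma}\label{ldet}
There is $K\ge1$ with the following property. Let $U\ge K$ and $T=K/U$. Let $y\in L^2(0,T;H_2)\cap H^1(0,T;H)$ solve
\begin{equation}\label{eqy}
\dot y=y''+(y^2)'+f,
\end{equation}
where $\cE(y(0))\le U^3$ and $19\int_0^T|f|^2dt\le U^3/32$. Put $w=y'$ and $m=w_-$. Then $\cE(y(T))\le U^3/16$ and
\begin{equation}\label{ybound}
\sup_{t\le T}\cE(y(t))+\int_0^T\big(|y|_{L^4}^4+|m|_{L^3}^3+|m'|^2+|y'|^2\big)dt\le CU^3 .
\end{equation}
\end{Lemma}

\begin{proof}
Multiply \eqref{eqy} by $3(1+\xi)y_+^2-3(2-\xi)y_-^2$ and integrate. The viscous term is nonpositive and the nonlinear term equals $-\frac32\int y^4$. The forcing term is at most $6|y^2|\,|f|\le\frac12\int y^4+18|f|^2$.

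Since $y$ vanishes at the boundary, we have
\begin{equation}\label{eqw}
\langle\dot w,\phi\rangle=-\langle w'+2yw+f,\phi'\rangle\qquad\text{for all }\phi\in H^1(0,1).
\end{equation}
Take $\phi=-2m$ and use $-2\int ymm'=\int wm^2=-\int m^3$. This gives
\[
\frac d{dt}|m|^2=-2|m'|^2-2\int m^3+2\langle f,m'\rangle .
\]
Adding the two estimates,
\begin{equation}\label{lyap}
\frac d{dt}\cE(y)+|y|^4_{L^4}+|m|^3_{L^3}+|m'|^2\le19|f|^2 .
\end{equation}
This and the energy identity $\frac12\frac d{dt}|y|^2+|y'|^2=\langle f,y\rangle$ prove \eqref{ybound}, with $C$ independent of $K$ because $T\le1$.

Finally, $\cE(y)^{4/3}\le C(1+|y|_{L^4}^4+|m|_{L^3}^3)$, so $\int_0^T\cE(y)^{4/3}dt\le CU^3$. At some time in $[0,T]$ we therefore have $\cE(y)\le(C/K)^{3/4}U^3$, which is at most $U^3/32$ for large $K$. By \eqref{lyap}, $\cE(y)$ increases by at most $U^3/32$ after that time.
\end{proof}

We fix this $K$ and set
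\[
T=K/U,\qquad N=U^{5/4},\qquad\eps=1/100 .
\]
The parameter $U$ is always assumed to exceed a sufficiently large absolute constant. Define
\[
\|x\|_U=N|x|+N^{1/2}|x|_{L^\infty},\qquad
[z]_t=\sup_{s\le t}\|z(s)\|_U+N\Big(\int_0^t\|z(s)\|_U^2\,ds\Big)^{1/2}.
\]
Let $\cO_U$ be the open set of all $x\in C_0$ for which there is $y_0\in H_1$ with
\[
\cE(y_0)<U^3,\qquad\|x-y_0\|_U<\eps U^{3/2}.
\]
Choosing $y_0$ in a countable dense subset of $H_1$, we make it a Borel function of $x\in\cO_U$.

We split the solution as $X=y+z$ on $[0,T]$. If $X(0)\in\cO_U$, let $y$ start from the corresponding $y_0$ and solve \eqref{eqy} with $f=N^2(X-y)$ up to the stopping time
\[
\tau=T\wedge\inf\{t:\ [X-y]_t\ge4\eps U^{3/2}\},
\]
and with $f=0$ afterwards. If $X(0)\notin\cO_U$, let $\tau=0$ and $y=0$. In both cases $y$ is adapted and
\[
f=N^2\bar z,\qquad\text{where }\ \bar z=\mathbf 1_{\{t<\tau\}}\,z .
\]
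By the definition of $\tau$ we have $19\int_0^T|f|^2dt\le19\cdot16\,\eps^2U^3\le U^3/32$. So \eqref{ybound} holds almost surely. By \eqref{sup} and the definition of $\tau$, so do the bounds
\begin{equation}\label{zbound}
\sup_{t\le T}|y|_{L^\infty}\le CU^{6/5},\qquad
N\sup_{t\le T}|\bar z|^2_{L^\infty}+\int_0^T\big(N^3|\bar z|^2_{L^\infty}+N^4|\bar z|^2\big)dt\le U^3 .
\end{equation}
In particular $|\bar z|_{L^\infty}\le U^{7/8}$.

\begin{Lemma}\label{lgood}
There is an event $\Omega_U$ with $\P(\Omega_U^c)\le Ce^{-cU^3}$ on which
\begin{equation}\label{good}
\tau=T,\qquad\sup_{t\le T}|X(t)|_{L^3}\le CU,\qquad M_T\le CU^{6/5}\le N,\qquad M_W\le U^2 .
\end{equation}
Consequently $\E\exp(sM_1^2)<\infty$ for every $s>0$, and
\begin{equation}\label{cubic}
\nu\big(|x|_{L^3}>R\big)\le Ce^{-cR^3},\qquad R>0 .
\end{equation}
\end{Lemma}

\begin{proof}
{\it Step 1.} Let $Z(t)=\int_0^te^{(t-s)(A-N^2)}dW(s)$. Expansion in the basis $(e_n)$ gives
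\[
\E Z(t,\xi)^2\le C/N,\qquad\E\big(Z(t,\xi)-Z(s,\tilde\xi)\big)^2\le C\big(|t-s|^{1/2}+|\xi-\tilde\xi|\big).
\]
By Dudley's entropy bound, $\E\sup_{t\le T}|Z(t)|_{L^\infty}\le CN^{-1/2}\sqrt{\log N}$. Hence
\[
\E[Z]_T\le C\big(N^{1/2}+N^{3/2}T^{1/2}\big)\sqrt{\log N}\le CU^{11/8}\sqrt{\log U}=o(U^{3/2}).
\]
Let $Z_g$ solve $\dot Z_g=(A-N^2)Z_g+g$ with $Z_g(0)=0$. Agmon's inequality gives
\[
\|x\|_U\le C|(N^2-A)^{1/2}x|\le CN^{-1}|(N^2-A)x| ,
\]
so testing the equation with $(N^2-A)Z_g$ yields $[Z_g]_T\le C\|g\|_{L^2(0,T;H)}$. The Gaussian concentration inequality now shows that $\P([Z]_T>\eps U^{3/2}/10)\le e^{-cU^3}$. We set
\[
\Omega_U=\big\{X(0)\in\cO_U,\ \ [Z]_T\le\eps U^{3/2}/10,\ \ M_W\le U^2\big\},
\]
so that $\P(\Omega_U)\ge\nu(\cO_U)-Ce^{-cU^3}$.

{\it Step 2.} On $\Omega_U$ we have, for $t\le\tau$,
\[
z(t)=e^{t(A-N^2)}z(0)+Z(t)+J(t),\qquad J(t)=\int_0^te^{(t-s)(A-N^2)}\big((2y+z)z\big)'ds .
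\]
The kernel $t^{-1/2}e^{-N^2t}$ has integral $C/N$. By \eqref{heat}, \eqref{zbound} and Young's inequality,
\[
[J]_\tau\le CN^{-1}U^{6/5}[z]_\tau=CU^{-1/20}[z]_\tau\le\eps U^{3/2}/10 .
\]
Therefore $[z]_\tau\le2\|z(0)\|_U+\eps U^{3/2}/5<4\eps U^{3/2}$, which forces $\tau=T$. Now \eqref{good} follows from \eqref{ybound} and \eqref{zbound}. Moreover,
\[
\|z(T)\|_{U/2}\le\|z(T)\|_U\le\big(e^{-N^2T}+\tfrac15\big)\eps U^{3/2}<\eps(U/2)^{3/2},
\]
and $\cE(y(T))<(U/2)^3$ by Lemma \ref{ldet}. Thus $X(T)\in\cO_{U/2}$ on $\Omega_U$.

{\it Step 3.} By stationarity, $\nu(\cO_{U/2})\ge\nu(\cO_U)-Ce^{-cU^3}$. Each $x\in C_0$ lies in $\cO_U$ for all large $U$, with $y_0=0$, because $\|x\|_U\le2U^{5/4}|x|_{L^\infty}$. So $\nu(\cO_U)\to1$ as $U\to\infty$. Summing the inequality over $2U,4U,8U,\dots$ gives $\nu(\cO_U^c)\le Ce^{-cU^3}$. This proves the bound on $\P(\Omega_U^c)$, and \eqref{cubic} follows.

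Finally, cover $[0,1]$ by at most $U+1$ intervals of length $T$. Stationarity gives $\P(M_1>CU^{6/5})\le CUe^{-cU^3}$, and hence $\E\exp(cM_1^{5/2})<\infty$.
\end{proof}

We turn to the linearized operator
\[
\cL\eta=\dot\eta-\eta''-2(X\eta)' .
\]
Let $\varphi$ be a smooth cylindrical function, that is, a $C_b^\infty$ function of finitely many coordinates $\langle x,e_n\rangle$. Let $\Theta$ be the pathwise solution of the backward Dirichlet problem
\[
\dot\Theta+\Theta''-2X\Theta'=0,\qquad\Theta(T)=D\varphi(X(T)).
\]
Testing with $\Theta''$ gives $\sup_t|\Theta|_1^2+\int_0^T|\Theta|_2^2\,dt\le C_\varphi\exp(CM_1^2)$. The right hand side has finite moments of all orders by Lemma \ref{lgood}. For $\eta\in L^2(0,T;H)\cap H^1(0,T;H_{-2})$ with $\eta(0)=0$, integration by parts gives
\begin{equation}\label{dual}
\int_0^T\langle\Theta,\cL\eta\rangle\,dt=\langle D\varphi(X(T)),\eta(T)\rangle .
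\end{equation}
The next lemma describes the effect of a shift and of a rotation of the noise.

\begin{Lemma}\label{lrot}
{\rm(i)} If $v$ is adapted and $\E\int_0^T|v|^2dt<\infty$, then
\[
\E\int_0^T\langle\Theta,v\rangle\,dt=\E\Big[\varphi(X(T))\int_0^T\langle v,dW\rangle\Big].
\]
{\rm(ii)} Let $a\in C^\infty([0,T]\times\T)$ be deterministic and odd in $\xi$, with $a(0)=a(T)=0$. Put $\kappa=a'$ and
\[
G_a=(\dot aX)'-\tfrac12(\dot\kappa+\kappa'')X-2(\kappa X')'-\tfrac32\kappa(X^2)'-\kappa'X^2\ \in L^\infty(0,T;H_{-2}).
\]
Then $\E\int_0^T\langle\Theta,G_a\rangle\,dt=0$.
\end{Lemma}

\begin{proof}
By the implicit function theorem, $\Phi(x,\cdot)$ is of class $C^1$ on $\mathcal C$. Its derivative $\eta$ in the direction $\bar\omega$ solves $\eta(t)=2\int_0^te^{(t-s)A}(X\eta)'ds+\bar\omega(t)$. Using \eqref{heat} and the norm $\sup_te^{-CM_1^2t}|\eta(t)|_{L^\infty}$, we see that this equation is uniquely solvable and that
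\begin{equation}\label{DPhi}
\|\eta\|_{\mathcal C}\le2\exp(CM_1^2)\,\|\bar\omega\|_{\mathcal C}.
\end{equation}

(i) Conditionally on $X(0)$, the variable $\varphi(X(T))$ is a bounded $C^1$ function of $W_A$ with square integrable derivative. It thus belongs to the Gaussian Sobolev space $\mathbb D^{1,2}$, see \cite[Chapter 5]{Bo98}. By \eqref{dual} its Malliavin derivative is $\Theta$. The assertion is the duality between this derivative and the It\^o integral \cite[Section 1.3]{Nu}.

(ii) The operator $B(t)x=a(t)x'+\frac12\kappa(t)x$ is skew-symmetric and preserves oddness. Fix an even $\chi_0\in C_c^\infty(\R)$ with $\chi_0(0)=1$ and define $S_ne_j=\chi_0(j/n)e_j$. Then $S_n$ is the convolution on $\T$ with a kernel whose $L^1$ norm is at most $C$ and whose first absolute moment is at most $C/n$. Put $B_n=S_nBS_n$.

For $\theta\in\R$ the operators $e^{\theta B_n(t)}$ are orthogonal. So
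\[
\omega^\theta(t)=\int_0^te^{(t-s)A}e^{\theta B_n(s)}dW(s),\qquad t\le T,
\]
has the law of $W_A$ and is independent of $X(0)$. Hence $\E\varphi(\Phi(X(0),\omega^\theta)(T))$ does not depend on $\theta$. The difference $\omega^\theta-W_A$ involves finitely many Brownian motions. An integration by parts in $s$ shows that it is $C^1$ in $\theta$, with a derivative whose supremum over $|\theta|\le1$ has all moments. By \eqref{DPhi} and the equality of laws, the $\theta$-derivative of $\varphi(\Phi(X(0),\omega^\theta)(T))$ is bounded in $L^2(\P)$ for $|\theta|\le1$. We may therefore differentiate under the expectation at $\theta=0$, and we obtain $\E\langle D\varphi(X(T)),\eta_n(T)\rangle=0$, where
\[
d\eta_n=\big(\eta_n''+2(X\eta_n)'\big)dt+B_n\,dW,\qquad\eta_n(0)=0 .
\]
In $B_nX-\eta_n$ the noise cancels, and
\[
\cL(B_nX-\eta_n)=\dot B_nX+S_n[B,A]S_nX+B_n(X^2)'-2(XB_nX)'=:G^n .
\]
Since $B_n(0)=B_n(T)=0$, formula \eqref{dual} gives $\E\int_0^T\langle\Theta,G^n\rangle dt=0$.

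We let $n\to\infty$. The commutator $[B,A]x=-2(\kappa x')'-\frac12\kappa''x$ is of second order. So the first three terms of $G^n$ converge in $H_{-2}$ to $\dot BX+[B,A]X+B(X^2)'$. For the last term put $X_n=S_nX$ and note that $2X_nBX_n=(aX_n^2)'$. Then
\[
-2\langle\Theta,(XB_nX)'\rangle=-\langle\Theta'',aX_n^2\rangle+2\big\langle S_n(\Theta'X)-\Theta'X_n,\,BX_n\big\rangle .
\]
The bound on the first moment of the kernel gives $|S_n(\Theta'X)-\Theta'X_n|\le Cn^{-1}|\Theta''|\,|X|_{L^\infty}$. Also $n^{-1}|BX_n|\le C_a|X|$, and this quantity tends to $0$ by density of smooth functions in $H$. All terms are dominated by $C_a|\Theta|_2(1+M_1^2)$. In the limit we may thus replace $G^n$ by
\[
\dot BX+[B,A]X+B(X^2)'-(aX^2)'',
\]
and this equals $G_a$.
\end{proof}

The next lemma replaces a rough forcing term by a square integrable one with the same effect at time $T$. Set
\[
\lambda(t)=N^2+\frac2{T-t},\qquad\cN_\sigma(g)=\Big(\int_0^T\lambda^\sigma|g|^2_{-\sigma}\,dt\Big)^{1/2}.
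\]

\begin{Lemma}\label{lcost}
Let $\sigma\in[0,1]\cup\{2\}$ and let $g$ be adapted with $\cN_\sigma(g)<\infty$ almost surely. There is an adapted $v$, not depending on $\varphi$, such that almost surely
\[
\int_0^T\langle\Theta,g\rangle\,dt=\int_0^T\langle\Theta,v\rangle\,dt,\qquad\cN_0(v)\le2\big(1+2M_T^2/N^2\big)\,\cN_\sigma(g).
\]
\end{Lemma}

\begin{proof}
Let $i=0$ if $\sigma\le1$ and $i=1$ if $\sigma=2$. On $[0,T)$ solve the linear equation
\[
\cL\eta=g-v,\qquad v=\big(\lambda+2|X|^2_{L^\infty}\big)\eta,\qquad\eta(0)=0,
\]
in the variational sense with pivot space $H_{-i}$. Write $(\cdot,\cdot)_{-i}$ for the scalar product of this space. In both cases $|((X\eta)',\eta)_{-i}|\le|X|_{L^\infty}|\eta|_{-i}|\eta|_{1-i}$, and so
\[
\frac d{dt}|\eta|^2_{-i}+|\eta|^2_{1-i}+2\lambda|\eta|^2_{-i}\le2(g,\eta)_{-i}.
\]
Multiply by $\lambda^{1+i}$ and use $\dot\lambda\le\lambda^2/2$. With $Q=\lambda^{1+i}|\eta|^2_{1-i}+\lambda^{2+i}|\eta|^2_{-i}$ we get
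\[
\frac d{dt}\big(\lambda^{1+i}|\eta|^2_{-i}\big)+Q\le2\lambda^{1+i}(g,\eta)_{-i}\le2\lambda^{\sigma/2}|g|_{-\sigma}\,Q^{1/2}.
\]
The last step uses $|\eta|_\sigma\le|\eta|^{1-\sigma}|\eta|_1^\sigma$ if $i=0$, and $(g,\eta)_{-1}\le|g|_{-2}|\eta|$ if $i=1$. It follows that $\int_0^TQ\,dt\le4\cN_\sigma(g)^2$ and that $|\eta(t)|_{-i}\to0$ as $t\to T$. Since $Q\ge\lambda^2|\eta|^2$, the bound on $v$ holds. The identity follows from \eqref{dual} with $\eta(T)=0$.
\end{proof}

The viscous term $(\kappa X')'$ in $G_a$ is too large to be handled by Lemma \ref{lcost} alone. We remove its main part with the following corrector.

\begin{Lemma}\label{lcorr}
Let $0<\ell\le T$ and $I=[T-\ell,T]$. There are adapted processes $\gamma\in L^2(I;H_1)\cap H^1(I;H_{-1})$ and $F\in L^2(I;H^1(0,1))$ such that, almost surely,
\begin{equation}\label{eqgamma}
\cL\gamma=y''+F'-2\big((z-\bar z)\gamma\big)'\quad\text{on }I,
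\end{equation}
\begin{equation}\label{gbound}
\int_I|\gamma|^2dt\le C\ell^{2/3}U,\qquad\int_I|F'|^2dt\le CU^3 .
\end{equation}
\end{Lemma}

\begin{proof}
Recall that $w=y'$ and $m=w_-$. Consider on $I$ the Neumann problem
\begin{equation}\label{eqzeta}
\dot\zeta=\zeta''+2(y+\bar z)\zeta'+w+me^{-2\zeta},\qquad\zeta(T-\ell)=0 .
\end{equation}
First replace $e^{-2\zeta}$ by the bounded Lipschitz function $e^{-2\zeta_+}$. The drift is bounded and $w\in L^2(I;L^\infty)$, so Picard iteration gives a unique adapted solution in $L^2(I;H^2(0,1))\cap H^1(I;L^2(0,1))$. Where $\zeta<0$ the source term is $w+m\ge0$. Testing with $\zeta_-$ shows that $\zeta\ge0$, so $\zeta$ solves \eqref{eqzeta}. Put
\[
\gamma=\zeta',\qquad\rho=e^{-2\zeta}\in(0,1],\qquad F=m\rho .
\]
Differentiating \eqref{eqzeta} in $\xi$ gives \eqref{eqgamma}.

To estimate $\gamma$, multiply \eqref{eqzeta} by $2e^{2\zeta}$. The terms containing $y$ and $w$ add up to $2(ye^{2\zeta})'$, whose integral vanishes. Hence
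\[
\frac d{dt}\int e^{2\zeta}=-4\int e^{2\zeta}\gamma^2+4\int\bar z\,e^{2\zeta}\gamma+2\int m
\le-2|\gamma|^2+2|\bar z|^2_{L^\infty}\int e^{2\zeta}+2\int m .
\]
By \eqref{zbound}, $\int_I|\bar z|_{L^\infty}^2dt$ is at most $U^3N^{-3}\le1$, and also at most $\ell U^3N^{-1}$. So it is at most $\ell^{2/3}U^3N^{-5/3}\le\ell^{2/3}U$. By \eqref{ybound} and H\"older's inequality, $\int_I\int m\,dt\le C\ell^{2/3}U$. Gronwall's lemma, applied to the nonnegative function $\int(e^{2\zeta}-1)$, gives the first bound in \eqref{gbound}.

The function $\rho$ satisfies the Neumann condition and
\[
\dot\rho=\rho''+2(y+\bar z)\rho'-\frac{(\rho')^2}\rho-2\rho\,(w+m\rho).
\]
We have $\frac d{dt}\int m^2\rho=-2\langle\dot w,F\rangle+\int m^2\dot\rho$. This is justified by mollifying $w$ in time, since $w\in L^2(I;H^1)\cap H^1(I;(H^1)^*)$ and $\rho\in C(I;H^1)\cap H^1(I;L^2)$. By \eqref{eqw}, and because $F'=0$ almost everywhere on $\{m=0\}$,
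\begin{align*}
-2\langle\dot w,F\rangle&=2\langle-m'-2ym+f,\ m'\rho+m\rho'\rangle,\\
\int m^2\dot\rho&=\int\Big[-2mm'\rho'+2(y+\bar z)m^2\rho'-\frac{m^2(\rho')^2}\rho+2m^3\rho(1-\rho)\Big].
\end{align*}
In the sum, the terms containing $y$ give $-2\int y\,(m^2\rho)'=-2\int m^3\rho$. Therefore
\begin{align*}
\frac d{dt}\int m^2\rho&+\int\Big[\frac{m^2(\rho')^2}\rho+2(m')^2\rho+2m^3\rho^2\Big]\\
&=\big\langle-4m'+2\bar zm+2f,\ m\rho'\big\rangle+2\langle f,m'\rho\rangle .
\end{align*}
As $0<\rho\le1$, Young's inequality yields
\[
\frac d{dt}\int m^2\rho+\frac12|m\rho'|^2\le C\big(|m'|^2+|f|^2+|\bar z|^2_{L^\infty}|m|^2\big).
\]
By \eqref{ybound} and \eqref{zbound} we obtain $\int_I|m\rho'|^2dt\le CU^3$. Since $|F'|\le|m'|+|m\rho'|$, the second bound follows.
\end{proof}

We can now construct the shift of the noise.

\begin{Proposition}\label{pmain}
Let $|h|_1\le1$. There is an adapted process $v$ such that, for every smooth cylindrical $\varphi$,
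\begin{equation}\label{repr}
\int_H\langle D\varphi,h\rangle\,d\nu=\E\Big[\varphi(X(T))\int_0^T\langle v,dW\rangle\Big],
\end{equation}
and
\begin{equation}\label{vbound}
\int_0^T|v|^2dt\le CU\quad\text{on }\Omega_U,\qquad\E\int_0^T|v|^2dt\le CU^C .
\end{equation}
\end{Proposition}

\begin{proof}
{\it Step 1: an identity for one frequency block.} Let $1\le k\le U^3$ and suppose that $h$ lies in the span of the $e_n$ with $k\le n<2k$. Put
\[
\ell=k^{-5/3}U^{-1}\le T,\qquad\Gamma=k^{-1/3}U\ge1,\qquad I=[T-\ell,T].
\]
Fix a smooth function $\chi$ on $[0,\infty)$ which vanishes on $[1,\infty)$, with $\chi(0)=0$ and $\chi'(0)=-2$. Take $\gamma$ and $F$ from Lemma \ref{lcorr} and set
\[
a(t)=\ell\,\chi\Big(\frac{T-t}\ell\Big)h,\qquad\kappa=a',\qquad\psi=2\gamma-\tfrac32y .
\]
Then $a(0)=\dot a(0)=a(T)=0$ and $\dot a(T)=2h$. The product $\kappa\psi$, extended by zero outside $I$, vanishes at times $0$ and $T$. By \eqref{dual} and Lemma \ref{lrot}(ii),
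\begin{equation}\label{idg}
\int_H\langle D\varphi,h\rangle\,d\nu=\E\int_0^T\langle\Theta,g\rangle\,dt,
\end{equation}
where $g=\cL(\dot a/2)+G_a+\cL(\kappa\psi)$.

Let us compute $g$. Equation \eqref{eqy} reads $\cL y=f+(z^2-X^2)'$. With \eqref{eqgamma} and the notation $r=4(z-\bar z)\gamma+\frac32z^2$, we obtain
\begin{align*}
\cL(\dot a/2)&=\tfrac12(\ddot a-\dot a'')-(\dot aX)',\\
\cL(\kappa\psi)&=\kappa\,\cL\psi+(\dot\kappa-\kappa''-2\kappa'X)\psi-2\kappa'\psi',\\
\cL\psi&=2y''+\tfrac32(X^2)'+2F'-\tfrac32f-r' .
\end{align*}
On adding $G_a$, the terms $(\dot aX)'$ and $\frac32\kappa(X^2)'$ cancel. The viscous terms combine into
\[
-2(\kappa X')'+2\kappa y''=-2\kappa'y'+2(\kappa'z)'-2(\kappa z)'' .
\]
Hence $g=g_0+g_1'+g_2''$, where $g_0,g_1,g_2$ vanish outside $I$ and
\begin{align*}
g_0&=\tfrac12(\ddot a-\dot a'')+\dot\kappa\big(\psi-\tfrac12X\big)+\kappa''\big(4\gamma-\psi-\tfrac12X\big)\\
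&\qquad+\kappa'\big(y'+r-X^2-2X\psi\big)+\kappa\big(2F'-\tfrac32f\big),\\
g_1&=\kappa'(2z-4\gamma)-\kappa r,\\
g_2&=-2\kappa z .
\end{align*}

{\it Step 2: the cost of one block.} The choice of $\ell$ gives
\begin{equation}\label{param}
\ell k^2=\Gamma^{-1}\le1,\qquad\ell^2k^3U^3=\Gamma,\qquad k\ell U^2\le\Gamma,\qquad k\ell^{2/3}U=\Gamma^{1/3}.
\end{equation}
For $0\le j\le3$ we have $|\partial_\xi^jh|\le Ck^{j-1}$ and $|\partial_\xi^jh|_{L^\infty}\le Ck^{j-1/2}$. Therefore
\[
\int_I|\ddot a-\dot a''|^2dt\le C\big(\ell^{-1}k^{-2}+\ell k^2\big)\le C\Gamma ,
\]
and on $I$
\[
|\dot\kappa|_{L^\infty}+|\kappa''|_{L^\infty}\le Ck^{1/2},\qquad k|\kappa|_{L^\infty}+|\kappa'|_{L^\infty}\le C(T-t)k^{3/2}.
\]
The last bound and $\ell k^2\le1$ imply
\[
\lambda|\kappa'|^2_{L^\infty}\le C\big(N^2\ell^2k^3+k\big),\qquad\lambda^2|\kappa|^2_{L^\infty}\le C\big(N^4\ell^2k+k\big).
\]
On $\Omega_U$ we have $z=\bar z$ for $t<T$, so $r=\frac32z^2$, and both $|X|_{L^\infty}$ and $|z|_{L^\infty}$ are at most $N$. In particular
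\[
\lambda|\kappa r|^2\le C\lambda^2|\kappa z|^2,\qquad|r|^2+|X^2|^2+|X\psi|^2\le C\big(|y|^4_{L^4}+N^2|z|^2+N^2|\gamma|^2\big).
\]
Collecting these bounds, we find on $\Omega_U$
\[
\int_I\big(|g_0|^2+\lambda|g_1|^2+\lambda^2|g_2|^2\big)dt\le C\big(\Gamma+k\,Q_1+\ell^2k^3Q_2\big),
\]
where
\begin{align*}
Q_1&=\int_I\big(|X|^2+|y|^2+|\gamma|^2\big)dt\le C\big(\ell U^2+\ell^{2/3}U\big),\\
Q_2&=\int_I\big(|y'|^2+|y|^4_{L^4}+|f|^2+|F'|^2+N^2|\gamma|^2+N^4|z|^2\big)dt\le CU^3 .
\end{align*}
Here we used \eqref{ybound}, \eqref{zbound}, \eqref{good}, \eqref{gbound} and $N^2\ell^{2/3}U\le U^{17/6}$. By \eqref{param},
\begin{equation}\label{low}
\cN_0(g_0)+\cN_1(g_1')+\cN_2(g_2'')\le C\,\Gamma^{1/2}=Ck^{-1/6}U^{1/2}\qquad\text{on }\Omega_U .
\end{equation}
The bounds \eqref{ybound}, \eqref{zbound} and \eqref{gbound} hold also outside $\Omega_U$, and $|z|_{L^\infty}\le M_1+CU^{6/5}$. So the left hand side of \eqref{low} is almost surely at most $CU^C(1+M_1)^2$.

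{\it Step 3: high frequencies.} Suppose now that $h$ involves only the $e_n$ with $n>U^3$. Put $\eta(t)=\frac tTe^{(T-t)A}h$. By \eqref{dual}, identity \eqref{idg} holds with
\[
g=\cL\eta=g_3-2(X\eta)',\qquad g_3=T^{-1}e^{(T-t)A}h-2A\eta .
\]
We have $\cN_0(g_3)^2\le C(T^{-1}|h|^2+|h|_1^2)\le C$. Multiplication by an element of $H^{3/4}(\T)$ is bounded on $L^2(\T)$ and on $H^{3/4}(\T)$, hence on $H^{1/4}(\T)$. Thus
\[
|(X\eta)'|_{-3/4}\le C|X|_{1/4}|\eta|_{3/4}\le CU^{-3/4}e^{-U^6(T-t)}\,\frac tT\,|X(t)|_{1/4}.
\]
Moreover,
\[
\int_0^T\lambda^{3/4}e^{-2U^6(T-t)}dt\le C\big(N^{3/2}U^{-6}+U^{-3/2}\big)\le CU^{-3/2}.
\]
By \eqref{quarter} and \eqref{good}, on $\Omega_U$ we have $\frac tT|X(t)|_{1/4}\le C(U^{9/8}+U^{11/5-3/8}+U^2)\le CU^2$. Therefore
\begin{equation}\label{high}
\cN_0(g_3)+\cN_{3/4}\big((X\eta)'\big)\le C+CU^{-3/2}U^2\le CU^{1/2}\qquad\text{on }\Omega_U .
\end{equation}
By \eqref{quarter} again, the left hand side is almost surely at most $C(1+M_1^2+M_W)$.

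{\it Step 4: summation.} Split a general $h$ with $|h|_1\le1$ into the blocks of Step 1, with $k=2^j\le U^3$, and a remainder as in Step 3. Each piece has norm at most $1$ in $H_1$. Apply Lemma \ref{lcost} to each of the terms $g_0$, $g_1'$, $g_2''$, $g_3$, $-2(X\eta)'$, and let $v$ be the sum of the resulting processes. Then \eqref{idg} holds with $v$ in place of $g$.

On $\Omega_U$ we have $M_T\le N$, so \eqref{low} and \eqref{high} give
\[
\cN_0(v)\le CU^{1/2}\Big(1+\sum_{j\ge0}2^{-j/6}\Big)\le CU^{1/2}.
\]
The second bound in \eqref{vbound} holds because there are at most $C\log U$ blocks and $M_1,M_W$ have moments of all orders. Lemma \ref{lrot}(i) now yields \eqref{repr}.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{t1}]
Let $|h|_1\le1$. With $v$ from Proposition \ref{pmain}, put $\mathcal I_U=\int_0^T\langle v,dW\rangle$ and define $\beta_h$ by $\beta_h(X(T))=\E[\mathcal I_U\,|\,X(T)]$. Then \eqref{ibp} holds for smooth cylindrical functions. It extends to $C^1_b(H)$ by finite dimensional projection, mollification and dominated convergence. Formula \eqref{ibp} determines the signed measure $\beta_h\nu$. So $\beta_h$ is unique, is linear in $h$, and does not depend on $U$.

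By \eqref{vbound}, Lemma \ref{lgood} and the exponential martingale inequality,
\[
\P\big(|\mathcal I_U|>U^2\big)\le\P(\Omega_U^c)+2\exp\Big(-\frac{U^4}{2CU}\Big)\le Ce^{-cU^3}.
\]
The conditional Jensen inequality and the Cauchy--Schwarz inequality then give
\[
\int_H\big(|\beta_h|-U^2\big)_+d\nu\le\E\big(|\mathcal I_U|-U^2\big)_+\le\big(\E\,\mathcal I_U^2\big)^{1/2}\,\P\big(|\mathcal I_U|>U^2\big)^{1/2}\le Ce^{-cU^3}.
\]
Hence $\nu(|\beta_h|>2U^2)\le Ce^{-cU^3}$ for all large $U$, which proves \eqref{exp}. It follows that $\|\beta_h\|_{L^q(\nu)}\le Cq^{2/3}|h|_1$ for all $q\ge1$ and $h\in H_1$. H\"older's inequality with $q=p/(p-1)$ gives \eqref{main}.
\end{proof}

\section{Proof of Theorem \ref{t2}}\label{s4}

We first compare the covariance of $\nu$ with that of the linear equation.

\begin{Lemma}\label{lcov}
For all $g\in H$ we have $\int_H\langle x,g\rangle^2\,\nu(dx)\le C|g|_{-1}^2$.
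\end{Lemma}

\begin{proof}
Write $X(1)=W_A(1)+Y$. The description of $H^{1/4}(\T)$ by differences gives $|(X^2)'|_{-3/4}\le C|X|_{L^\infty}|X|_{1/4}$. So, by \eqref{mild},
\[
|Y|_1\le C|X(0)|+CM_1\int_0^1(1-s)^{-7/8}|X(s)|_{1/4}\,ds .
\]
By \eqref{quarter} and Lemma \ref{lgood}, $\E|Y|_1^2<\infty$. Since $\E\langle W_A(1),g\rangle^2\le\frac12|g|_{-1}^2$ and $X(1)$ has law $\nu$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
(i) If $h\notin H_1$, there are $g_n\in H$ with $\langle g_n,h\rangle=1$ and $|g_n|_{-1}\le2^{-n}$. By Lemma \ref{lcov}, the set $E=\{x:\langle x,g_n\rangle\to0\}$ has full measure. It is disjoint from $E-th$ for $t\ne0$, so $\nu(\cdot-th)$ and $\nu$ are mutually singular.

Suppose that $|\int_H\langle D\varphi,h\rangle d\nu|\le C_h\sup|\varphi|$ on $C^1_b(H)$. Applying this to $\varphi(\cdot+sh)$ and integrating in $s$, we would find that $\nu(\cdot-th)-\nu$ has total variation at most $C_h|t|$. For small $t\ne0$ this contradicts singularity.

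(ii) The upper bound was proved in Section \ref{s3}. Apply \eqref{ibp} to the functions $n\arctan(\langle x,g\rangle/n)$ and let $n\to\infty$. By Lemma \ref{lcov},
\[
|\langle g,h\rangle|\le C|g|_{-1}\|\beta_h\|_{L^2(\nu)},\qquad g\in H .
\]
Hence $\|\beta_h\|_{L^q(\nu)}\ge c|h|_1$ for $q\ge2$.

Now let $h\ne0$ and $q\ge2$. By \eqref{cubic} there is $R\le Cq^{1/3}$ such that $E=\{x:|x|_{L^3}\le R\}$ satisfies $\nu(E^c)\le e^{-q}$. The function $G(t)=\nu(E-th)$ is positive by Proposition \ref{pCM}, and by \eqref{ode} the function $G^{1/q}$ has Lipschitz constant at most $\|\beta_h\|_{L^q(\nu)}/q$. For $t_0=3R/|h|_{L^3}$ the sets $E$ and $E-t_0h$ are disjoint. Therefore
\[
\frac12\le(1-e^{-2})^{1/2}-e^{-1}\le G(0)^{1/q}-G(t_0)^{1/q}\le\frac{3R}{q\,|h|_{L^3}}\,\|\beta_h\|_{L^q(\nu)} .
\]
This gives $\|\beta_h\|_{L^q(\nu)}\ge c\,q^{2/3}|h|_{L^3}$ and completes the proof of \eqref{two}.
\end{proof}

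\end{document}
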